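\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\osc}{\operatorname{osc}}

\title[Non local large deviations for driven lattice gases]{Non local large deviations
for the invariant measures of one dimensional driven lattice gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider translation invariant lattice gases on $\mathbb Z$ with one species of
particles, a finite range interaction and a constant external field of any non zero
strength. We prove that, outside the zero set of a non trivial real analytic function
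of the parameters, no invariant measure of finite energy has a local large deviations
functional. In particular no invariant measure is Gibbs. For the Ising lattice gas
with heat bath rates this holds for every non zero coupling and for all non zero
fields outside a discrete set. The obstruction is obtained from the spectral theory
of the dynamics near a step configuration.
\end{abstract}

\maketitle

\section{Introduction}

For a Gibbs measure the cost of a density profile $\rho$ has the local form
$\int s(\rho(u))\,du$. Out of equilibrium this form can be lost. The classical
examples are exclusion processes in contact with two reservoirs \cite{DLS1},
\cite{DLS2}. Gabrielli \cite{G} showed that reservoirs are not needed when there are
several conservation laws: the multiclass totally asymmetric simple exclusion process
(TASEP) on a torus has a non local rate functional. These results rely on exact
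representations of the invariant measures.

The basic model for which no such representation is known is the driven lattice gas
of Katz, Lebowitz and Spohn \cite{KLS}, a Kawasaki dynamics biased by a constant
field $E$. In two or more dimensions perturbative computations predict long range
correlations \cite{GLMS}, and non local stationary statistics have recently been
predicted for conserved active field theories \cite{DCN}. In one dimension, with one
species and no boundaries, the rigorous results suggest locality. For special rates,
those of gradient type, the Gibbs measures remain invariant for all $E$ \cite{KLS}.
For general rates and a field of the order of the inverse size of the torus, Bertini,
Faggionato and Gabrielli \cite{BFG} proved that the rate functional is the local
equilibrium one. The dynamic cost of Jensen and Varadhan \cite{V}, established for the
TASEP in \cite{QT}, is also built on a local entropy. There are algebraic criteria
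that decide whether a Markov measure of given memory is invariant \cite{LG},
\cite{FM}, but they do not apply to interactions of infinite range or to rate
functionals.

We prove that at a fixed field locality is exceptional. We construct a real analytic
function $\Theta$ of the jump rates, defined on an open set that contains all the
models satisfying local detailed balance with $E>0$. When $\Theta\neq0$, no invariant
measure of finite energy has a local large deviations functional for the density.
Consequently no invariant measure is Gibbs for a translation invariant absolutely
summable interaction. For every finite range Hamiltonian, $\Theta\neq 0$ on an open
dense set of full measure of rates and fields. For the Ising lattice gas with heat
bath rates and any non zero coupling, $\Theta\neq0$ for all $E>0$ outside a set that
is finite or a sequence tending to zero. These statements are theorems \ref{main},
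\ref{generic} and \ref{ising}. We do not assume attractiveness, exact solvability or
smallness of any parameter.

The heuristic mechanism is the following. The cheapest way to create a long block of
particles followed by a long block of holes is to hold a step in place for a
macroscopic time. During this time the step emits particles to the right and holes to
the left. The two emissions interact, and this correlates the densities at
macroscopically distant points. The number $\Theta$ measures this correlation at the
lowest order in the two densities.

The proof borrows three ideas from other contexts. The essential spectrum of the step
is located by splitting into clusters, as in the Hunziker--van Winter--Zhislin theorem.
The relations \eqref{rel} resemble the boundary relations of the matrix ansatz
\cite{DEHP}. The passage to the macroscopic scale uses viscosity solutions \cite{CL},
in the spirit of \cite{FK}.

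Section \ref{model} introduces the models and the notion of locality. In section
\ref{drift} we derive a drift inequality from local detailed balance. In section
\ref{step} we use it to isolate the principal eigenvalue of the step. In section
\ref{words} we perturb this eigenvalue and define $\Theta$, which we compute for a
family of rates in section \ref{nn}. Section \ref{tilt} relates the perturbed
eigenvalue to an arbitrary invariant measure of finite energy. Sections \ref{nonloc}
and \ref{gen} contain the main results.

\section{Driven lattice gases}
\label{model}

\subsection{Dynamics}
For $\eta\in\{0,1\}^{\mathbb Z}$ let $\eta^x$ be obtained by exchanging $\eta_x$ and
$\eta_{x+1}$. Fix $R\geq1$. The \emph{environment} of the bond $(x,x+1)$ is
$$
\xi=(\eta_{x-R},\dots,\eta_{x-1},\eta_{x+2},\dots,\eta_{x+R+1}).
$$
The rates are a pair $c=(p,q)$ of functions of $\xi$ with $p>0$ and $q\geq0$. They
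are \emph{positive} if also $q>0$. The generator is
$$
Lf(\eta):=\sum_xc_x(\eta)\big(f(\eta^x)-f(\eta)\big),\qquad
c_x:=p(\xi)\eta_x(1-\eta_{x+1})+q(\xi)(1-\eta_x)\eta_{x+1},
$$
and $P_t$ is its semigroup. We construct the process with independent Poisson clocks
of equal rate on the bonds. By the usual count of paths, a discrepancy between two
coupled copies travels a distance $n$ in time $t$ with probability at most
$Ce^{Ct-2n}$. Hence for local $g$
\begin{equation}
\sum_xe^{|x|}\osc_x(P_tg)\leq C_ge^{Ct},\label{speed}
\end{equation}
where $\osc_x$ is the largest change produced by a flip of $\eta_x$. Continuous
functions with summable oscillations belong to the domain of $L$ (\cite{L}, chapter I).

An \emph{interface} is a bond with $\eta_x\neq\eta_{x+1}$, and $k(\eta)$ is the number
of interfaces. A function on $\{k<\infty\}$ is \emph{additive} if it is the sum
$\Gamma_g$ of all the translates of a local function $g$ that vanishes on the two
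constant configurations. In this case $|\Gamma_g|\leq Ck$, and $L\Gamma_g$ is additive
too. Examples are $k$ and the total current
$$
j(\eta):=\sum_xc_x(\eta)(\eta_x-\eta_{x+1}).
$$
Up to a constant and a chemical potential, every translation invariant Hamiltonian $H$
of finite range is additive. Positive rates satisfy \emph{local detailed balance} with
Hamiltonian $H$ and field $E$ if
\begin{equation}
p(\xi)=q(\xi)\,e^{E-H(\eta^x)+H(\eta)}\qquad\text{whenever }(\eta_x,\eta_{x+1})=(1,0).
\label{ldb}
\end{equation}
By reflection it is enough to consider $E>0$.

\subsection{Local functionals}
\begin{Def}
A measure $\mu$ has \emph{finite energy}, with constant $K\geq 1$, if
$\mu(f\circ\mathrm{flip}_x)\leq K\mu(f)$ for all $f\geq0$ and $x\in\mathbb Z$. A
probability measure $\mu$ is \emph{local} if there is $\cP:\mathbb R\to\mathbb R$ such
that
\begin{equation}
\lim_{N\to\infty}\frac1N\log\mu\Big(e^{\sum_x\varphi(x/N)\eta_x}\Big)
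=\int\cP(\varphi(u))\,du\label{local}
\end{equation}
for every step function $\varphi$ with compact support.
\end{Def}

By Varadhan's lemma, \eqref{local} holds whenever the empirical density satisfies a
large deviation principle with a rate functional $\int s(\rho(u))\,du$. Every Gibbs
measure for a translation invariant absolutely summable interaction has finite energy
and is local. Indeed the conditional law of an interval $I$ given its complement equals
the Gibbs law with free boundary conditions up to a factor $e^{o(|I|)}$, uniformly.

\section{A drift inequality}
\label{drift}

\begin{Def}
The rates are \emph{driven} if there are an additive function $\Gamma$ and $\delta>0$
such that
\begin{equation}
j+L\Gamma\geq\delta k\label{D}
\end{equation}
on all configurations with finitely many particles.
\end{Def}

This is an open condition on $c$. It holds with $\Gamma=0$ when $\min p>\max q$. A
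\emph{step configuration} is one that equals $1$ far to the left and $0$ far to the
right.

\begin{Le}
\label{holes}
For driven rates \eqref{D} holds also on configurations with finitely many holes, and
$j+L\Gamma\geq\delta k-C$ on step configurations. Moreover
$$
v_+:=(p-q)(0,\dots,0)>0,\qquad v_-:=(p-q)(1,\dots,1)>0.
$$
\end{Le}
\begin{proof}
The function $\Gamma':=j+L\Gamma-\delta k$ is additive. Emptying a far left half line
of a step configuration changes $\Gamma'$ by a fixed constant, so $\Gamma'\geq-C$ on
step configurations. If $\eta$ has finitely many holes, insert $n$ distant copies of it
in a long block of particles. This gives $n\Gamma'(\eta)+C\geq0$ for all $n$. The last
claim is \eqref{D} for one particle and for one hole.
\end{proof}

We now show that \eqref{ldb} with any $E>0$ implies \eqref{D}. Under \eqref{ldb} the
dynamics of $n$ particles is reversible for the infinite measure
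$\pi(\eta):=\exp\big(E\sum_xx\eta_x-H(\eta)\big)$. Put
$$
\cE(f):=\sum_{\eta,x}\pi(\eta)c_x(\eta)\big(f(\eta^x)-f(\eta)\big)^2.
$$

\begin{Le}
\label{hardy}
There is $\gamma>0$, independent of $n$, such that $\cE(f)\geq\gamma\,\pi(kf^2)$ for
all $f\in\ell^2(\pi)$.
\end{Le}
\begin{proof}
Split $\mathbb Z$ into consecutive blocks $B_i$ of length $M\geq2$, containing $n_i$
particles, and call $I_i:=B_i\cup B_{i+1}$ a window. Let $A(\eta)$ be the number of
windows on which $\eta$ is not constant, so that $k\leq2MA$. Such a window is
\emph{descending} if $n_{i+1}\leq n_i$. Let $A'$ be the number of descending windows.
The positive and negative increments of $n_i$ have the same sum, so $A\leq(M+1)A'$.

Call inversion a particle and a hole of the window with the particle on the left. A
descending window has at least $n_i(M-n_{i+1})\geq M-1$ inversions. Let $\eta^I$ be
obtained by moving the particles of the window $I$ to its right end. If $\eta$ has $m$
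inversions in $I$, it has at most $C(\sqrt m+1)$ interfaces there. Hence
$$
\pi(\eta)\leq e^{-Em+C(\sqrt m+1)}\pi(\eta^I).
$$
Given $\eta^I$ and $m$, the number of possible $\eta$ is at most the number of
partitions of $m$, which is at most $e^{C\sqrt m}$. We write
$f(\eta)^2\leq2f(\eta^I)^2+2(f(\eta)-f(\eta^I))^2$ and join $\eta$ to $\eta^I$ by at
most $M^2$ exchanges in $I$. Summing over the descending windows we obtain
$$
\pi(A'f^2)\leq2\epsilon_M\,\pi(Af^2)+C_M\cE(f),\qquad
\epsilon_M:=\sum_{m\geq M-1}e^{-Em+C(\sqrt m+1)}.
$$
It remains to choose $M$ with $2(M+1)\epsilon_M\leq1/2$.
\end{proof}

\begin{Pro}
\label{ldbdriven}
Rates satisfying \eqref{ldb} with $E>0$ are driven.
\end{Pro}
\begin{proof}
Start from $\eta$ with finitely many particles. Let $\nu_t$ be the law at time $t$ and
$S_t$ its Shannon entropy. The chain has bounded rates, and the standard entropy
production bound is
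$$
-\frac{d}{dt}\sum\nu_t\log\frac{\nu_t}{\pi}\geq2\,\cE\big(\sqrt{\nu_t/\pi}\big).
$$
Integrating and using lemma \ref{hardy} we get, at the configuration $\eta$,
$$
E\int_0^tP_sj\,ds+S_t+H-P_tH\geq2\gamma\int_0^tP_sk\,ds.
$$
Let $\rho_x$ be the probability that $(x,x+1)$ is an interface at time $t$, and let
$d_x$ be the distance of $x$ from the interfaces of $\eta$. By \eqref{speed},
$\rho_x\leq Ce^{Ct-d_x}$. The interfaces determine the configuration, and the entropy
of a Bernoulli variable of mean $\rho$ is at most $a\rho+e^{-a}$ for every $a$.
Choosing $a=2\log(2+d_x)$ gives $S_t\leq C\log(2+t)P_tk+Ck$. Therefore
\begin{equation}
E\int_0^tP_sj\,ds-2\gamma\int_0^tP_sk\,ds+C\log(2+t)\,(k+P_tk)\geq0.\label{ent}
\end{equation}

Fix $t$ such that $2C\log(2+t)\leq\gamma t$. For an additive function $\Gamma_h$ we have
$P_s\Gamma_h=\Gamma_h+L\Gamma_{h'}$, with $h':=\int_0^sP_rh\,dr$. Thus \eqref{ent}
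implies $j+L\Gamma_g\geq(\gamma/E)k$, where $g$ is continuous, vanishes on the constant
configurations and satisfies $\sum_xe^{|x|}\osc_xg<\infty$.

Let $g_l(\eta)$ be the value of $g$ on the configuration that equals $\eta$ on $[-l,l]$
and is constant on $(-\infty,-l]$ and on $[l,\infty)$. Then $\Gamma_{g_l}$ is additive
and
$$
|L\Gamma_g-L\Gamma_{g_l}|\leq Ck\sum_x\osc_x(g-g_l)\leq Cle^{-l}k.
$$
So \eqref{D} holds with $\Gamma=\Gamma_{g_l}$ for $l$ large.
\end{proof}

\section{Step configurations}
\label{step}

Up to translation, a step configuration can be written uniquely as
$\cdots11\,\sigma\,00\cdots$, where the word $\sigma$ is empty or begins with $0$ and
ends with $1$. Let $\cY$ be the set of these \emph{reduced} words. Let $|\sigma|$ be
the number of pairs formed by a $0$ and a $1$ to its right. In the usual way $\cY$ is
the set of Young diagrams, $|\sigma|$ is the area, and a jump to the right adds a box.
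We have $k(\sigma)\leq C\sqrt{|\sigma|}+1$, and there are at most $e^{C\sqrt n}$
diagrams of area $n$. The dynamics is a non explosive Markov chain $\sigma_t$ on $\cY$.
We call $r(\sigma)$ its escape rate and
$$
\cL_0m(\sigma):=\sum_x\big[c_x(\sigma^x)m(\sigma^x)-c_x(\sigma)m(\sigma)\big]
$$
its forward operator.

We say that $c$ is \emph{regular} if it is driven and either $q>0$, or $q\equiv0$ and
$r(\sigma)>r(\emptyset)$ for all $\sigma\neq\emptyset$. The second case serves only as
a starting point for computations.

Fix regular rates and set $V:=e^{-s(|\sigma|+\Gamma)}$. By lemma \ref{holes}, for all
sufficiently small $s>0$ the additive function $Q:=LV/V$ satisfies
\begin{equation}
Q\leq-s(j+L\Gamma)+Cs^2k\leq C-\tfrac{s\delta}2k\qquad\text{on }\cY.\label{lyap}
\end{equation}
In the same way $Q\leq-s\delta$ on every non empty finite cluster of particles or of
holes. Let $\cB_s:=\ell^1(\cY,V)$ and $\cB_s^1:=\ell^1(\cY,kV)$.

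\begin{Le}
\label{perron}
The operator $\cL_0$ on $\cB_s$, with domain $\cB_s^1$, has an isolated algebraically
simple eigenvalue $\Lambda_0$ equal to its spectral bound. Its eigenvector $w$ and the
dual eigenvector $\psi$ are non negative and do not vanish at $\emptyset$. With the
normalization $w(\emptyset)=1$, the pair $(\Lambda_0,w)$ does not depend on $s$ and
$\Gamma$. Near any regular $c$ it is the restriction to regular rates of an analytic
function with values in $\mathbb R\times\cB_s^1$.
\end{Le}
\begin{proof}
By \eqref{lyap}, $T_tm:=mP_t$ is a positive strongly continuous semigroup on $\cB_s$,
and for large $\lambda$ its resolvent maps $\cB_s$ into $\cB_s^1$. Also by
\eqref{lyap}, $\|(\lambda-\cL_0)m\|\geq(\lambda-C)\|m\|$ on $\cB^1_s$. So the generator
is $\cL_0$ with domain $\cB_s^1$. We have $\|T_t\|=\sup_\sigma\varrho_t(\sigma)$, where
$$
\varrho_t(\sigma):=\frac{P_tV(\sigma)}{V(\sigma)}
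=\widetilde{\mathbb E}_\sigma\exp\int_0^tQ(\sigma_u)\,du .
$$
Here $\widetilde{\mathbb E}$ refers to the rates $c_x(\sigma)V(\sigma^x)/V(\sigma)$,
which are again bounded and of finite range. We claim that for $t>0$
\begin{equation}
\limsup_{|\sigma|\to\infty}\varrho_t(\sigma)\leq e^{-s\delta t}\|T_t\|.\label{hvz}
\end{equation}

Consider first a sequence with $k(\sigma)\to\infty$. An interface survives if the clocks
of the two adjacent bonds do not ring. Hence $\inf_{u\leq t}k(\sigma_u)\to\infty$ in
probability, and $\varrho_t(\sigma)\to0$ by \eqref{lyap}.

If instead $k(\sigma)$ is bounded, then $\sigma$ contains a run of equal letters of
diverging length. Cutting in the middle of this run gives a step configuration $\sigma'$
and a non empty finite cluster. With probability tending to one, the evolution up to
time $t$ is the juxtaposition of the evolutions of the two pieces, and $Q$ is the sum of
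their contributions. Since $Q$ is bounded above,
$\varrho_t(\sigma)\leq e^{-s\delta t}\varrho_t(\sigma')+o(1)$. This proves \eqref{hvz}.

The left side of \eqref{hvz} bounds the distance of $T_t$ from the operators of finite
rank. The growth bound $\Lambda_0$ of $T_t$ is at least $-r(\emptyset)$, and by
\eqref{hvz} the essential growth bound is at most $\Lambda_0-s\delta$. For a positive
semigroup this implies that $\Lambda_0$ is the spectral bound and is a pole of the
resolvent of finite multiplicity (\cite{EN}, IV.2.11 and VI.1.10).

If $q>0$ the semigroup is irreducible. Such a pole is then algebraically simple, with
strictly positive eigenvectors (\cite{N}, C-III.3.5). If $q\equiv0$ the operator is
triangular for the inclusion of diagrams. A minimal diagram $\sigma$ in the support of a
generalized eigenvector has $r(\sigma)=-\Lambda_0\leq r(\emptyset)$, so it is empty.
Therefore $\Lambda_0=-r(\emptyset)$ is simple, $\psi$ is the indicator of $\emptyset$,
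and $w>0$ by recursion. In both cases, pairing with $\psi$ the positive eigenvector
obtained from a smaller $s$, and any admissible $\Gamma$, shows that $\Lambda_0$ and $w$
do not depend on these choices.

The map $c\mapsto\cL_0$ is linear with values in the bounded operators from $\cB_s^1$ to
$\cB_s$. A simple isolated eigenvalue therefore continues analytically, together with its
eigenvector, and remains the only nearby point of the spectrum (\cite{K}, chapter VII).
For regular $c'$ close to $c$, the spectral bound $\Lambda_0(c')$ is at least this
continuation and at most $C$. It cannot lie in $[\Lambda_0(c)+\epsilon,C]$, since this
compact set stays in the resolvent set. Hence it equals the continuation.
\end{proof}

Let $\cS$ be the space of functions on $\cY$ for which all the norms
$\sup_\sigma e^{-s|\sigma|}|m(\sigma)|$, $s>0$, are finite. The norms of the spaces
$\cB_s$, or $\cB^1_s$, define the same space and the same topology. By lemma
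\ref{perron}, for $h\in\cS$ the problem
\begin{equation}
(\cL_0-\Lambda_0)m-\lambda w=h,\qquad m(\emptyset)=0\label{inv}
\end{equation}
has a unique solution $(m,\lambda)\in\cS\times\mathbb R$, which depends continuously on
$h$. As an operator from $\cB_s$ to $\cB_s^1\times\mathbb R$, the solution map is
analytic in $c$.

\section{Weights on words}
\label{words}

Let $n_0(\omega)$ and $n_1(\omega)$ be the numbers of zeros and ones of a finite word
$\omega$.

\begin{Def}
Let $Y,Z\geq0$ with $YZ<1$. A $(Y,Z)$\emph{-weight} is a real function $m$ on all finite
words such that
\begin{equation}
m(\omega)=m(1\omega)+Ym(0\omega)=m(\omega0)+Zm(\omega1).\label{rel}
\end{equation}
\end{Def}

\begin{Le}
Every function on $\cY$ has a unique extension to a $(Y,Z)$-weight.
\end{Le}
\begin{proof}
The relations for $\omega=\emptyset$ give
$$
m(1)=\frac{1-Y}{1-YZ}\,m(\emptyset),\qquad m(0)=\frac{1-Z}{1-YZ}\,m(\emptyset).
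$$
We proceed by induction on the length. For a given $\omega$, the four values
$m(i\omega i')$, with $i,i'\in\{0,1\}$, are related to shorter words by four equations.
Since $m(0\omega1)$ is prescribed, three of them determine the other values. The fourth
then follows from \eqref{rel} for $\omega$.
\end{proof}

Using this extension we define, for $\sigma\in\cY$,
\begin{equation}
\cL_{Y,Z}m(\sigma):=\sum_{u,v}Y^{n_0(u)}Z^{n_1(v)}\sum_x
\big[(c_xm)((u\sigma v)^x)-(c_xm)(u\sigma v)\big].\label{LYZ}
\end{equation}
Here $u,v$ range over the words of length $R+1$, and $x$ over the bonds with at least one
end in $\sigma$. For $\sigma=\emptyset$ we take the single bond between $u$ and $v$.
Clearly $\cL_{0,0}=\cL_0$. By \eqref{rel} the operator does not change if $R$ is
increased.

The words in \eqref{LYZ} have a bounded number of initial ones and final zeros. Thus
$\cL_{Y,Z}m(\sigma)$ is a combination of at most $Ck(\sigma)$ values $m(\sigma')$, with
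$\sigma'\in\cY$ and $|\sigma'|\leq C(|\sigma|+1)$. The coefficients come from a finite
list of functions that are linear in $c$ and rational in $Y,Z$. Consequently there is a
Taylor expansion $\cL_{Y,Z}=\sum Y^iZ^{i'}\cL_{ii'}$ in continuous operators on $\cS$.
For each $s>0$ these operators are bounded from some $\cB_{s'}$ to $\cB_s$.

We solve $\cL_{Y,Z}m=\Lambda m$, with $m(\emptyset)=1$, in formal power series
$$
m=w+Ym_{10}+Zm_{01}+\cdots,\qquad
\Lambda=\Lambda_0+\Lambda_{10}Y+\Lambda_{01}Z+\Lambda_{11}YZ+\cdots.
$$
Each order is a problem of the form \eqref{inv}. Hence the coefficients are uniquely
determined, and each $\Lambda_{ii'}$ is analytic in $c$ in the sense of lemma
\ref{perron}.

\begin{Def}
For regular rates we set
$$
\Theta(c):=\Lambda_{11}+\Lambda_{10}\Lambda_{01}\Big(\frac1{v_+}+\frac1{v_-}\Big).
$$
\end{Def}

Let $\overline m$ and $\overline\Lambda(Y,Z)$ be the two series truncated at total degree
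two.

\begin{Le}
\label{stab}
Fix regular rates and a constant $A$. Let $m$ be a $(Y,Z)$-weight with $Y,Z\leq Ay$ and
$m(\emptyset)=1$. Suppose that for some $\Lambda\in\mathbb R$ and all $\sigma\in\cY$
$$
0\leq m(\sigma)\leq A^{\sqrt{|\sigma|}},\qquad
|(\cL_{Y,Z}-\Lambda)m(\sigma)|\leq Ay^3m(\sigma).
$$
Then $\Lambda=\overline\Lambda(Y,Z)+O(y^3)$ as $y\downarrow0$, uniformly in $m,Y,Z$.
\end{Le}
\begin{proof}
Estimates in $\cS$ are meant for each of its norms. The function $m$ lies in a bounded
subset of $\cS$, so $(\cL_0-\Lambda)m=O(y)$. Pairing with $\psi$ and using
$\langle\psi,m\rangle\geq\psi(\emptyset)>0$ gives $\Lambda-\Lambda_0=O(y)$. Then
\eqref{inv} gives $m-w=O(y)$. Hence $d:=m-\overline m$ and
$\lambda:=\Lambda-\overline\Lambda$ are $O(y)$. They satisfy $d(\emptyset)=0$ and
$$
(\cL_0-\Lambda_0)d-\lambda w
=(\cL_0-\cL_{Y,Z})d+(\Lambda-\Lambda_0)d+\lambda(\overline m-w)+O(y^3).
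$$
Two applications of \eqref{inv} show that they are $O(y^2)$, and then $O(y^3)$.
\end{proof}

\section{Rates of range one}
\label{nn}

For $R=1$ we write $p_{ii'}$ and $q_{ii'}$ for the rates in the environment $(i,i')$, and
we put
$$
\kappa(p):=p_{01}+p_{10}-p_{00}-p_{11}.
$$
The equation $\kappa(p)=0$ is the known condition for the totally asymmetric dynamics to
preserve an Ising measure \cite{KLS}, \cite{LG}.

\begin{Le}
\label{formula}
Let $R=1$, $q\equiv0$ and $(a,b,r,d):=(p_{00},p_{11},p_{10},p_{01})$. If $D:=a+b-r>0$,
the rates are regular and
$$
\Theta=-\frac{2ab\,r^2}{D^3(D+d)}\,\kappa(p).
$$
\end{Le}
\begin{proof}
The escape rate of $\emptyset$ is $r$. In any other step configuration the first and the
last pattern $10$ are distinct. The first has rate $r$ or $b$ and the last has rate $r$
or $a$. This gives regularity. We have $v_+=a$, $v_-=b$, $\kappa=d-D$ and $\Lambda_0=-r$.
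The equation $\cL_0w=-rw$ yields
$$
w(01)=w(001)=w(011)=w_1:=\frac rD,\qquad w(0101)=w_2:=\frac{2Dw_1^2}{D+d}.
$$
Put $\Sigma:=\sum_{i,i'}Y^{1-i}Z^{i'}p_{ii'}\,m(i10i')$. By \eqref{rel},
\begin{align*}
\Sigma={}&\frac{(1-Y)(1-Z)}{1-YZ}+YZ\,m(01)+\kappa YZ\,m(0101)\\
&+(a-r)Y\big[m(01)-Zm(011)\big]+(b-r)Z\big[m(01)-Ym(001)\big].
\end{align*}
The eigenvalue equations at $\emptyset$ and at $01$ are $\Lambda=-(1-YZ)\Sigma$ and
$$
(\Lambda+a+b)m(01)=\Sigma+bYm(001)+aZm(011)-\big[(d-b)Y+(d-a)Z\big]m(0101).
$$
Let $\iota:=w_2-w_1^2=-\kappa w_1^2/(D+d)$. Then $\kappa w_2=-2D\iota$ and
$dw_2=D(w_1^2-\iota)$. At first order we find $\Lambda_{10}=bw_1$, $\Lambda_{01}=aw_1$ and
$$
m_{10}(01)=-w_1^2+\iota+\frac{b\iota}D,\qquad m_{01}(01)=-w_1^2+\iota+\frac{a\iota}D.
$$
The coefficient of $YZ$ in $\Sigma$ is therefore
\begin{multline*}
r(2+w_1)+\kappa w_2+(a-r)\big(m_{01}(01)-w_1\big)+(b-r)\big(m_{10}(01)-w_1\big)\\
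=r(1+w_1+w_1^2)-\frac{2ab\,\iota}D .
\end{multline*}
Here, as at the lower orders, the first two terms of the expansion of $\Sigma$, whose sum
is $m(10)$, enter with the factor $p_{10}=r$; that is,
$$
\Sigma=r\,m(10)+(a-r)Ym(010)+(b-r)Zm(101)+\kappa YZ\,m(0101).
$$
So $\Lambda_{11}=-r(w_1+w_1^2)+2ab\iota/D$. Since $(a+b)w_1^2=r(w_1+w_1^2)$, we obtain
$\Theta=2ab\iota/D$.
\end{proof}

\section{Tilted invariant measures}
\label{tilt}

In this section the rates are positive and driven, and $\mu$ is an invariant probability
measure of finite energy with constant $K$. We fix a small $y>0$ and
$0<z\leq y^{3/2}$. The constants $C$, and those in $O(\cdot)$, depend only on $c$ and
$K$. The constants $C_*$ may depend also on $y$ and $z$.

For a word $\omega$ with $n_0$ zeros and $n_1$ ones, and integers $x,\ell$ in $[-N,N]$,
let
\begin{align*}
F_{\omega,x}(\eta)&:=\mathbf 1\{\eta_{(x-n_1,x+n_0]}=\omega\}
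\prod_{-2N<i\leq x-n_1}y^{1-\eta_i}\prod_{x+n_0<i\leq2N}z^{\eta_i},\\
F_{\omega,x,\ell}(\eta)&:=F_{\omega,x}(\eta)\prod_{x+n_0<i\leq\ell}(1-\eta_i).
\end{align*}
The first function favors a step at $x$, with dilute holes on its left and dilute
particles on its right. The second also imposes an empty gap up to $\ell$.

An exchange across one of the two \emph{outer} bonds $(\pm2N,\pm2N+1)$ multiplies all
these functions by the same factor, which is $y^{\pm1}$ or $z^{\pm1}$. Let $G_t(\eta)$ be
the expectation, starting from $\eta$, of the product of these factors over the jumps
across the outer bonds up to time $t$. Then $G_t=e^{t\widehat L}1$, where $\widehat L$ is
obtained from $L$ by inserting these factors in front of $f(\eta^{\pm2N})$. Put
$\mu_t:=G_t\,\mu$. For each of our functions $F$, the identity $\mu(L(FG_t))=0$ becomes
\begin{equation}
\frac d{dt}\mu_t(F)+\sum_{i\neq\pm2N}
\mu_t\Big(c_i(\eta)\big(F(\eta^i)-F(\eta)\big)\frac{G_t(\eta^i)}{G_t(\eta)}\Big)=0.
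\label{stat}
\end{equation}
Only the bonds touching $\omega$, and $(\ell,\ell+1)$ for the second family, contribute
to the sum.

The number of outer jumps is dominated by a Poisson variable. Hence $G_t\geq e^{-C_*t}$,
and the product defining $G_t$ has $L^2$ norm at most $e^{C_*t}$. Moreover
$|\partial_tG_t|=|e^{t\widehat L}\widehat L1|\leq C_*G_t$. By the Cauchy--Schwarz
inequality and the bound on the speed of discrepancies, a flip in $[-3N/2,3N/2]$ changes
$G_t$ by a relative amount at most $Ce^{C_*t-N/3}$. We fix $\tau>0$ so that this tends to
zero uniformly for $t\leq\tau N$. For such $t$ and large $N$, the measure $\mu_t$ has
finite energy with constant $2K$ for flips in this interval.

Define, at lattice points,
$$
U_N(x,t):=\frac1N\log\mu_{Nt}(F_{\emptyset,Nx}),\qquad
U'_N(x,\ell,t):=\frac1N\log\mu_{Nt}(F_{\emptyset,Nx,N\ell}),
$$
for $-1\leq x\leq\ell\leq1$ and $0\leq t\leq\tau$. By the bounds above these functions are
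bounded, and are Lipschitz with constant $C$ in $x$, $Cz$ in $\ell$ and $C_*$ in $t$.
Along a subsequence they converge uniformly to Lipschitz functions $U$ and $U'$, and
\begin{equation}
U'(x,x,t)=U(x,t).\label{diag}
\end{equation}

\begin{Pro}
\label{HJ}
Let $\Phi$ be a $C^1$ function. At an interior local maximum of $U-\Phi$,
$$
\partial_t\Phi+\overline\Lambda\big(ye^{-\partial_x\Phi},ze^{\partial_x\Phi}\big)=O(y^3).
$$
At an interior local maximum of $U'-\Phi$,
$$
\partial_t\Phi-v_+\partial_\ell\Phi+\overline\Lambda\big(ye^{-\partial_x\Phi},0\big)=O(y^3).
$$
\end{Pro}
\begin{proof}
We may assume that the maximum is strict. Derivatives of $\Phi$ are evaluated at the
maximum point, where $|\partial_x\Phi|\leq C$ and $|\partial_\ell\Phi|\leq Cz$.

Consider the first statement and write $M(\omega,x,t):=\mu_t(F_{\omega,x})$. Splitting
according to one more letter, and omitting $t$, we have
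\begin{equation}
M(\omega,x)=M(1\omega,x)+yM(0\omega,x-1)=M(\omega0,x)+zM(\omega1,x+1).\label{split}
\end{equation}
Suppose that there are $n$ zeros among the first $n_1$ letters of $\omega$. Then $2n$
flips turn $\omega$ into $1\cdots10\cdots0$, and so
\begin{equation}
M(\omega,x,t)\leq(2K)^{2n}M(\emptyset,x,t).\label{durfee}
\end{equation}
For a reduced word $n^2\leq|\omega|$.

Multiply $M(\omega,x,t)$ by $e^{-N\Phi(x/N,t/N)}$. Sum over $x$ and integrate over $t$,
with $(x/N,t/N)$ in a small box around the maximum point. Divide by the same expression
for $\omega=\emptyset$. Along a further subsequence the ratio converges, for every
$\omega$, to a limit $m(\omega)\geq0$, and $m(\emptyset)=1$.

The denominator concentrates exponentially fast near the maximum point. By
\eqref{durfee}, all contributions away from this point, including boundary terms, are
negligible. Hence in the limit the shift $x\to x\pm1$ acts as multiplication by
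$e^{\pm\partial_x\Phi}$. After an integration by parts, $d/dt$ acts as multiplication by
$\partial_t\Phi$. By \eqref{split}, $m$ is a $(Y,Z)$-weight with
$$
Y=ye^{-\partial_x\Phi},\qquad Z=ze^{\partial_x\Phi}.
$$
For $F=F_{\sigma,x}$ with $\sigma\in\cY$, the sum in \eqref{stat} equals, up to
$o(1)M(\emptyset,x,t)$,
$$
\sum_{u,v}y^{n_0(u)}z^{n_1(v)}\sum_i
\big[(c_iM)((u\sigma v)^i,x',t)-(c_iM)(u\sigma v,x',t)\big].
$$
Here $x':=x-n_0(u)+n_1(v)$ and the sums are as in \eqref{LYZ}. In the limit we obtain
$\cL_{Y,Z}m=-\partial_t\Phi\,m$. Lemma \ref{stab} applies by \eqref{durfee} and gives the
first statement.

For the second statement let $M(\omega,x,\ell,t):=\mu_t(F_{\omega,x,\ell})$ and sum also
over $\ell$. Since $\ell-x$ is of order $N$, the last term of \eqref{split} is absent, and
the limit is a $(Y,0)$-weight. The bonds touching $\sigma$ produce $\cL_{Y,0}m$.

It remains to compute the contribution of the bond $(\ell,\ell+1)$ to \eqref{stat}. Write
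$F_{\sigma,x,\ell}=\widetilde F\,(1-\eta_\ell)z^{\eta_{\ell+1}}$. Apart from the ratio of
the functions $G_t$, this contribution is
$$
z\,\mu_t\Big(\widetilde F\big[p(\xi)\eta_\ell(1-\eta_{\ell+1})
-q(\xi)(1-\eta_\ell)\eta_{\ell+1}\big]\Big).
$$
The left half of $\xi$ is empty, and each particle in its right half carries a factor $z$.
By finite energy we can replace $\xi$ by the empty environment with an error
$O(z^2)M(\ell)$, where we display only the argument $\ell$ of $M(\sigma,x,\ell,t)$. With
the same error the contribution equals
$$
p(0,\dots,0)\big[M(\ell-1)-M(\ell)\big]-q(0,\dots,0)\big[M(\ell)-M(\ell+1)\big].
$$
Its limit is $\big(-v_+\partial_\ell\Phi+O(z^2)\big)m(\sigma)$, with an error term uniform
in $\sigma$. As $z^2\leq y^3$, lemma \ref{stab} applies with
$\Lambda=-\partial_t\Phi+v_+\partial_\ell\Phi$.
\end{proof}

\section{Non locality}
\label{nonloc}

We need the cone of dependence property of viscosity subsolutions \cite{CL}, in the
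following form.

\begin{Le}
\label{cone}
Let $f(x,t)$ be continuous on a compact convex subset of $\mathbb R^2$ with non empty
interior. Suppose that $|\partial_t\Phi|\leq b|\partial_x\Phi|+\epsilon$ at every interior
local maximum of $f-\Phi$, for all $\Phi\in C^1$. If the triangle with vertex $(x_0,t_0)$
and base $\{|x-x_0|\leq b|t_0-t_1|\}\times\{t_1\}$ lies in the set, then
$$
f(x_0,t_0)\leq\max_{\mathrm{base}}f+\epsilon|t_0-t_1|.
$$
\end{Le}
\begin{proof}
By time reversal and continuity we may assume that $t_1<t_0$ and that the triangle lies in
the interior. For small $\zeta>0$ let $\vartheta$ be $C^1$, nondecreasing, zero on
$(-\infty,\zeta]$ and very large on $[2\zeta,\infty)$. The function
$$
\Phi:=(\epsilon+\zeta)(t-t_1)+\vartheta\Big(\sqrt{(x-x_0)^2+\zeta^2}-b(t_0-t)\Big)
+\vartheta(t-t_0)
$$
satisfies $\partial_t\Phi>b|\partial_x\Phi|+\epsilon$. Consider the set where $t\geq t_1$
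and both arguments of $\vartheta$ are at most $2\zeta$. On this set the maximum of
$f-\Phi$ can be attained only at $t=t_1$. Compare it with the value at $(x_0,t_0)$ and let
$\zeta\downarrow0$.
\end{proof}

\begin{Th}
\label{main}
Consider positive driven rates, for example rates satisfying \eqref{ldb} with $E>0$. If
$\Theta(c)\neq0$, then no invariant probability measure of finite energy is local. In
particular no invariant measure is Gibbs for a translation invariant absolutely summable
interaction.
\end{Th}
\begin{proof}
Let $\mu$ be invariant, local and of finite energy. We show that $\Theta=0$. Put
$$
\cP_+(z):=\cP(\log z),\qquad\cP_-(y):=\cP(-\log y)+\log y.
$$
By finite energy, replacing $z^{\eta_i}$ by $1-\eta_i$ in a product of single site
weights changes its expectation by a factor at most $1+Kz$. Hence the limits $\cP_\pm(0)$
exist, and
$$
\alpha(y):=\cP_-(y)-\cP_-(0)\in[0,Ky],\qquad\beta(z):=\cP_+(z)-\cP_+(0)\in[0,Kz].
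$$
For the same reason \eqref{local} remains true when an interval is required to be empty,
with the value $\cP_+(0)$ on that interval.

Let $\chi:=\cP_-(0)-\cP_+(0)$ and take $z\leq y^{3/2}$. Up to a common additive constant,
which we subtract, the functions of section \ref{tilt} have initial values
$$
U(x,0)=(\chi+\alpha-\beta)x,\qquad U'(x,\ell,0)=(\chi+\alpha)x-\beta\ell.
$$
With $\hat y:=ye^{-\chi}$ and $\hat z:=ze^{\chi}$, define
$$
\lambda:=\overline\Lambda\big(\hat ye^{\beta-\alpha},\hat ze^{\alpha-\beta}\big),\qquad
\lambda':=\overline\Lambda\big(\hat ye^{-\alpha},0\big)+v_+\beta.
$$
We first prove that
\begin{equation}
\lambda-\lambda'=O(y^3).\label{match}
\end{equation}

Let $W:=U-U|_{t=0}+\lambda t$ and $W':=U'-U'|_{t=0}+\lambda't$. Both vanish at $t=0$, and
by \eqref{diag}
\begin{equation}
W(x,t)-W'(x,x,t)=(\lambda-\lambda')t.\label{diff}
\end{equation}
By proposition \ref{HJ}, $W$ satisfies the hypothesis of lemma \ref{cone} with $b=Cy$ and
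$\epsilon=Cy^3$. For small $\ell_0$ the same holds for
$$
f(x,t):=W'(x,\ell_0-v_+t,t)\qquad\text{on }\{x\leq\ell_0-v_+t\}.
$$
Indeed, given a strict local maximum of $f-\Phi$, apply the proposition at the nearby
maxima of $W'-\Phi-n(\ell+v_+t-\ell_0)^2$ and let $n\to\infty$. The added term is
annihilated by $\partial_x$ and by $\partial_t-v_+\partial_\ell$. We take $y$ so small
that $b\leq v_+/3$, and we work near the origin.

Triangles with base at $t=0$ give
\begin{equation}
W(x,t)\leq\epsilon t,\qquad W'(x,x,t)\leq\epsilon t.\label{upper}
\end{equation}
The second bound uses $\ell_0=x+v_+t$, and the triangle is admissible because $b\leq v_+$.
A triangle with vertex $(0,0)$ gives, for small $t>0$, a point $x$ with
$W(x,t)\geq-\epsilon t$. By \eqref{diff} and \eqref{upper},
$\lambda-\lambda'\geq-2\epsilon$.

For the opposite inequality fix a small $\ell_0>0$ and start from $(x_0,t_0)=(0,0)$. Given
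$(x_n,t_n)$, put
$$
\gamma_n:=\ell_0-v_+t_n-x_n,\qquad t_{n+1}:=t_n+\frac{\gamma_n}{v_++b}.
$$
Lemma \ref{cone}, with vertex $(x_n,t_n)$ and base at $t_{n+1}$, provides $x_{n+1}$ such
that
$$
f(x_{n+1},t_{n+1})\geq f(x_n,t_n)-\epsilon(t_{n+1}-t_n),\qquad
0\leq\gamma_{n+1}\leq\frac{2b\,\gamma_n}{v_++b}\leq\frac{\gamma_n}2.
$$
These points converge to some $(x,t)$ with $t>0$ and $W'(x,x,t)\geq-\epsilon t$. Hence
$\lambda-\lambda'\leq2\epsilon$, and \eqref{match} is proved.

Expanding \eqref{match} we obtain, for $z\leq y^{3/2}$,
\begin{equation}
v_+\beta(z)-\Lambda_{01}\hat z
=\Lambda_{01}\hat z\,\alpha(y)+\Lambda_{10}\hat y\,\beta(z)+\Lambda_{11}\hat y\hat z+O(y^3).
\label{final}
\end{equation}
The choice $y=z^{2/3}$ gives $\beta(z)=\Lambda_{01}\hat z/v_++o(z)$.

The whole argument can be repeated with particles and holes, and left and right,
exchanged. In that case $y\leq z^{3/2}$ and the gap is a fully occupied interval to the
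left of $x$. This gives $\alpha(y)=\Lambda_{10}\hat y/v_-+o(y)$.

Since $\hat y\hat z=yz$, for $z^{2/3}\leq y\leq2z^{2/3}$ the right side of \eqref{final} is
$\Theta\,yz+o(z^{5/3})$. The left side does not depend on $y$. Comparing $y=z^{2/3}$ with
$y=2z^{2/3}$, and letting $z\downarrow0$, we conclude that $\Theta=0$.
\end{proof}

\section{Generic rates and the Ising lattice gas}
\label{gen}

\begin{Th}
\label{generic}
Let $R\geq1$. In each of the following families the conclusion of theorem \ref{main} holds
outside the zero set of a non trivial real analytic function, and therefore on an open
dense set of full Lebesgue measure.
\begin{enumerate}
\item The rates satisfying \eqref{ldb}, parametrized by $p>0$ and $E>0$. Here $H$ is any
fixed finite range Hamiltonian whose change under a jump to the right depends only on
$\xi$.
\item All the positive rates with $\min p>\max q$.
\end{enumerate}
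\end{Th}
\begin{proof}
Both families are connected, and they consist of positive driven rates by proposition
\ref{ldbdriven} and the remark after \eqref{D}. So $\Theta$ is analytic on them. Choose
$p$ of range one with $p_{00}+p_{11}>p_{10}$ and $\kappa(p)\neq0$. By lemma \ref{formula},
$\Theta\neq0$ at $(p,0)$, and hence at all the positive rates nearby. Both families
contain such rates, the first one for large $E$.
\end{proof}

An exceptional set is unavoidable, because of the gradient models of \cite{KLS}.

The standard driven lattice gas has $H=-J\sum_x\eta_x\eta_{x+1}$ and
$$
p_{ii'}=\phi\big(J(i-i')-E\big),\qquad q_{ii'}=\phi\big(E-J(i-i')\big).
$$
The heat bath rates correspond to $\phi(u)=(1+e^u)^{-1}$ and the Metropolis rates to
$\phi(u)=\min\{1,e^{-u}\}$.

\begin{Th}
\label{ising}
Let $J\neq0$. For the heat bath rates the conclusion of theorem \ref{main} holds for all
$E>0$ outside a set that is finite or a sequence tending to $0$. For the Metropolis rates
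it holds for all $E>|J|$ outside a set that is finite or a sequence tending to $|J|$.
\end{Th}
\begin{proof}
On the stated half lines the rates, and therefore $\Theta$, are analytic in $E$. It is
enough to show that $\Theta\neq0$ for all large $E$.

As $E\to\infty$ the rates tend to those of the TASEP, $p\equiv1$ and $q\equiv0$, which are
regular. By lemma \ref{formula}, at this point $\Theta=0$ and its differential in a
direction $(\dot p,0)$ is $-\kappa(\dot p)$. For any small function $g>0$ of the
environment, the rates $(1+g,g)$ are positive and driven, and they preserve the Bernoulli
measures. Theorem \ref{main} gives $\Theta(1+g,g)=0$. Hence the differential in a general
direction $(\dot p,\dot q)$ is $\kappa(\dot q)-\kappa(\dot p)$.

In both models $q_{ii'}=e^{-E+J(i-i')}+O(e^{-2E})$. For the Metropolis rates $p\equiv1$,
and for the heat bath rates $p=1-q$. Thus
$$
\Theta=n\,(\cosh J-1)\,e^{-E}+O(e^{-2E}),
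$$
with $n=2$ and $n=4$ respectively.
\end{proof}

We close with the limits of these results. The exclusion of Gibbs measures is
unconditional. The statement about rate functionals concerns invariant measures of finite
energy, and we do not know whether this hypothesis can be removed. We have not proved that
a large deviation principle holds, only that its functional cannot be local. Finally,
$\Theta$ is computed near the fully segregated profile, so the decay of correlations at a
fixed density remains open.

\end{document}
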